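\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Span}{\operatorname{span}}
\begin{document}

\title[Components of the nilpotent bicone]{The irreducible components of the nilpotent bicone of a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a complex simple Lie algebra. Charbonnel and Moreau proved that its nilpotent bicone is a nonreduced complete intersection, and gave a lower bound for the number of its irreducible components. We determine these components in all types. More generally, we do so for the scheme of homogeneous polynomial maps of degree $d$ from $\C^2$ to the nilpotent cone, the bicone being the case $d=1$. The components are indexed by the dominant coweights $\mu\le d\rho^\vee$, with exactly one exception: $\mu=0$ does not occur for the bicone of type $\mathrm G_2$. A component is generically reduced if and only if $\mu=0$. It follows that the components of the nilpotent bicone of $\fr{sl}_n$ are counted by the score sequences of tournaments on $n$ vertices. We also find all simple Lie algebras containing a plane whose nonzero elements are regular nilpotent.
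\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
\renewcommand\thesubsection{\arabic{subsection}}

\subsection{Main results}
Let $\g$ be a complex simple Lie algebra of rank $r$ with $N$ positive roots, let $\fr N$ be its nilpotent cone, and let $p_1,\dots,p_r$ be homogeneous generators of its algebra of invariant polynomials. Fix $d\ge1$ and set $L=\cO_{\PP}(d)$. We denote by $\cN_d$ the subscheme of $\g\otimes H^0(\PP,L)$ defined by the coefficients of the binary forms $p_1(\phi),\dots,p_r(\phi)$. Thus $\cN_1$ is the \emph{nilpotent bicone}: its points are the pairs of elements of $\g$ which span a subspace of $\fr N$.

The main theorem of Charbonnel and Moreau \cite{CM} says that $\cN_1$ is a nonreduced complete intersection of dimension $3N$, each of whose irreducible components projects onto $\fr N$. It does not say what the components are. For their number, \cite[\S6.2]{CM} gives a recursive formula with undetermined terms, and hence the lower bounds $1,2,4,7,12$ for $\fr{sl}_2,\dots,\fr{sl}_6$. In this note we classify the components.

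Call $\phi\in\cN_d$ \emph{generically regular} if $\phi(t)$ is regular for some $t\in\PP$. There is then a unique family of Borel subalgebras $\fr b_\phi(t)\ni\phi(t)$, algebraic in $t\in\PP$. Let $\fr u_\phi(t)$ be their nilradicals. The image of $\phi$ in $(\fr u_\phi/[\fr u_\phi,\fr u_\phi])\otimes L$ has one component $\phi^i$ for each simple root $\alpha_i$, and $\phi^i$ is a nonzero section of a line bundle. The \emph{type} of $\phi$ is the dominant coweight $\mu$ such that $\alpha_i(\mu)$ is the number of zeros of $\phi^i$, counted with multiplicity. So $\phi$ has type $0$ if and only if all its values are regular.

Let $\rho^\vee$ be the half sum of the positive coroots. We write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple coroots.

\begin{theorem}\label{main}
Let $\Lambda_d$ be the set of dominant coweights $\mu\le d\rho^\vee$, from which $0$ is removed if $\g$ has type $\mathrm G_2$ and $d=1$. Let $\cN_d(\mu)$ be the closure of the set of elements of $\cN_d$ of type $\mu$.

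{\rm i)} The scheme $\cN_d$ is a complete intersection of dimension $(d+2)N$.

{\rm ii)} The map $\mu\mapsto\cN_d(\mu)$ is a bijection from $\Lambda_d$ onto the set of irreducible components of $\cN_d$.

{\rm iii)} The scheme $\cN_d$ is generically reduced along $\cN_d(\mu)$ if and only if $\mu=0$. Evaluation at any point of $\PP$ maps every component onto $\fr N$.
\end{theorem}

For $d=1$ this contains the theorem of \cite{CM}, which we do not use. The component $\cN_1(\rho^\vee)$ is the nullcone of $\g\times\g$. The case of a reductive algebra follows by taking the product over the simple factors. We do not compute the multiplicities of the nonreduced components.

\begin{corollary}\label{cor}
{\rm i)} The irreducible components of the nilpotent bicone of $\fr{sl}_n$ are in bijection with the score sequences of tournaments on $n$ vertices. For $n=2,\dots,7$ their number is $1,2,4,9,22,59$.

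{\rm ii)} The algebra $\g$ contains a two-dimensional subspace whose nonzero elements are all regular nilpotent if and only if it has type $\mathrm A_r$ with $r$ even, $\mathrm B_r$ with $r\equiv0,3 \pmod 4$, $\mathrm D_r$ with $r\equiv 0,1\pmod 4$, $\mathrm E_6$, $\mathrm E_8$ or $\mathrm F_4$. In these cases such subspaces form an irreducible variety of dimension $3N-4$.
\end{corollary}

Part (ii) decides when the nilpotent bicone has a smooth point, a question which arises in \cite[\S1.4]{CM}. For $\fr{sl}_n$, compare \cite{CRT}.

The elements of $\cN_d$ are the nilpotent $L$-twisted Higgs fields on the trivial bundle over $\PP$, and the closest earlier results concern global nilpotent cones. These are classically stratified by the generic nilpotent orbit and by the degree of the associated reduction; see \cite[\S2.10.3]{BD} and \cite{Se}. For $\mathrm{GL}_n$, the dimension of the twisted cone is computed in \cite{CL}. In genus at least $2$, Bai and Fang \cite{BF} show that its components are generically regular, and Hausel and Hitchin \cite{HH} find the multiplicities of such components for the canonical twist. On $\PP$, Rayan \cite{Ra} indexes the components of the stable nilpotent cone of $\mathrm{GL}_n$, in coprime rank and degree, by the degrees of the kernel filtration. Parts (i) and (iii) of Theorem \ref{main} are obtained by methods of this kind.

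In those classifications the underlying bundle is free to vary. Here it has to be trivial, which for a smooth spectral curve means that one removes the theta divisor \cite{Be}. The new point, and the bulk of this note, is to decide which components of the global nilpotent cone contain a Higgs field on the trivial bundle. The exception in type $\mathrm G_2$ shows that the obvious degree condition is not sufficient.

\subsection{Description of the paper}
In Section \ref{s1} we show that the nilpotent Higgs bundles of type $\mu$ form an irreducible stack $\cM_\mu$. It gives a component of $\cN_d$ exactly when its generic member has trivial underlying bundle. In Section \ref{s2} we suppose that this bundle is defined instead by a cocharacter $\lambda\neq0$. Symplectic duality then forces the family of Higgs fields to be ruled by large affine spaces. In Section \ref{s3} we deduce that $\alpha(\lambda)\ge-1$ for all positive roots $\alpha$, apart from one case in type $\mathrm G_2$. This step uses the classification of root systems. In Section \ref{s4} we show that these inequalities contradict $\mu\le d\rho^\vee$. Section \ref{s5} treats the remaining case, and Section \ref{s6} completes the proofs.

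\subsection{Additional notations and conventions}
Let $G$ be the simply connected group of $\g$, let $B$ be a Borel subgroup with Lie algebra $\fr b=\fr h\oplus\fr u$, and let $Q^\vee\subset\fr h$ be the coroot lattice. Orthogonality refers to the Killing form $\langle\,,\rangle$. Simple roots are numbered as in \cite{Bo}. For a positive root $\alpha$, let $e_\alpha$ and $f_\alpha$ be root vectors of weights $\alpha$ and $-\alpha$; for $\alpha=\alpha_i$ we write $e_i,f_i$. The algebra $\g$ is graded by the \emph{height}, that is, by $\ad\rho^\vee$.

For $I\subset\{1,\dots,r\}$, let $\fr l_I\subset\fr p_I$ be the standard Levi and parabolic subalgebras, and let $x_I$ be the component in $\fr l_I$ of $x\in\g$. Set $e=\sum_i e_i$, and let $\fr z_I$ be the centralizer of $e_I$ in $[\fr l_I,\fr l_I]$. If $I$ is connected, $\theta_I$ is the highest root of $\fr l_I$. We use two results of Kostant \cite{Ko1,Ko2}.
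\begin{itemize}
\item[(K1)] The space $\fr z_I$ is spanned by the gradients at $e_I$ of the homogeneous invariant polynomials of $[\fr l_I,\fr l_I]$. An invariant of degree $m+1$ gives an element of height $m$, and the heights occurring in $\fr z_I$ are the exponents.
\item[(K2)] If $I$ is connected and $x\in\fr u$ is regular, then $x+\C f_{\theta_I}\not\subset\fr N$.
\end{itemize}
For a vector bundle $\mathcal F$ on $\PP$, the subbundle $\mathcal F_{\ge k}$ is the sum of its line bundle summands of degree at least $k$. A \emph{generic} point is a point of a suitable dense open subset.

\renewcommand\thesubsection{\thesection.\arabic{subsection}}

\section{Nilpotent Higgs fields on the projective line}\label{s1}

In this section we reduce Theorem \ref{main} to the question of which types occur.

\subsection{Dimension}

\begin{proposition}\label{dim}
The scheme $\cN_d$ is a complete intersection of dimension $(d+2)N$, and its generically regular elements are dense.
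\end{proposition}

\begin{proof}
The degrees of the $p_j$ add up to $N+r$. So $\cN_d$ is defined by $d(N+r)+r$ equations in a space of dimension $(d+1)(2N+r)$, and all its components have dimension at least $(d+2)N$. It is therefore enough to show, for each nilpotent orbit $O$, that the $\phi$ with generic value in $O$ form a set of dimension at most $(d+2)\dim O/2$.

Let $Y\to\overline O$ be the Jacobson--Morozov resolution. It is equivariant under $G$ and the homotheties. The Kirillov form, which has weight one, extends to a regular $2$-form on $Y$ \cite{Pa}. Twisting $Y$ by $L$ gives a fibration over $\PP$, and $\phi$ lifts to a section of it. Let $\mathcal F$ be the pullback of the relative tangent bundle by this section; the tangent space to the scheme of sections is $H^0(\mathcal F)$. The action of $\g$ generates $\mathcal F$ at a generic point, so $H^1(\mathcal F)=0$. The $2$-form gives a generically bijective map $\mathcal F\to\mathcal F^*\otimes L$, so $\deg\mathcal F\le d\dim O/2$. Hence $h^0(\mathcal F)\le(d+2)\dim O/2$. As the scheme of sections has countably many components, the bound follows.
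\end{proof}

\subsection{The stacks $\cM_\mu$}
A $B$-bundle on $\PP$ has \emph{degree} $\gamma\in Q^\vee$ if the line bundle attached to each character $\omega$ has degree $\omega(\gamma)$. For $\mu\in d\rho^\vee+Q^\vee$ dominant, let $\cM_\mu$ be the stack of pairs $(\mathcal B,\phi)$, where $\mathcal B$ is a $B$-bundle of degree $\mu-d\rho^\vee$ and $\phi\in H^0(\fr u_{\mathcal B}\otimes L)$ is generically regular. The last condition means that the components $\phi^i\in H^0(\cO(\alpha_i(\mu)))$ are all nonzero.

\begin{lemma}\label{stack}
The stack $\cM_\mu$ is smooth and irreducible of dimension $dN-r$.
\end{lemma}

\begin{proof}
Deformations of $(\mathcal B,\phi)$ are governed by the complex $\ad\phi:\fr b_{\mathcal B}\to\fr u_{\mathcal B}\otimes L$ in degrees $0$ and $1$, as in \cite{BR}. Its cokernel is a torsion sheaf, so its second hypercohomology vanishes. Hence $\cM_\mu$ is smooth, and by Riemann--Roch its dimension is $(d+1)N-(N+r)$.

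Conjugation by $s^{2\rho^\vee}$ defines a family of endomorphisms of $B$ which extends to $s=0$. Extending the structure group along it, and replacing $\phi$ by $s^{-2}\operatorname{Ad}(s^{2\rho^\vee})\phi$, we join $(\mathcal B,\phi)$ inside $\cM_\mu$ to the split bundle with the field $\sum_i\phi^i$. These split pairs are parametrized by the connected variety $\prod_i\bigl(H^0(\cO(\alpha_i(\mu)))\setminus\{0\}\bigr)$. So $\cM_\mu$ is nonempty and connected, hence irreducible.
\end{proof}

For a $G$-bundle $\cE$, let $X_\mu(\cE)$ be the fibre over $\cE$ of the map from $\cM_\mu$ to the stack of $G$-bundles. Its points are the generically regular nilpotent $\phi\in H^0(\g_\cE\otimes L)$ of type $\mu$. It is open in the scheme of sections of the fibration obtained by twisting $G\times^B\fr u=T^*(G/B)$ by $\cE$ and $L$.

Given $\phi\in X_\mu(\cE)$, let $\cT$ be the pullback of the relative tangent bundle by the corresponding section. The tangent space of $X_\mu(\cE)$ at $\phi$ is $H^0(\cT)$. The bundle $\cT$ has rank $2N$ and carries a symplectic form with values in $L$, so
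\begin{equation}\label{RR}
\cT\simeq\cT^*\otimes L,\qquad h^0(\cT)-h^1(\cT)=(d+2)N .
\end{equation}
The infinitesimal action $\iota:\g_\cE\to\cT$ is surjective exactly at the points $t$ where $\phi(t)$ is regular. Its transpose is, up to sign, the differential $\cT\to\g_\cE\otimes L$ of the moment map. We use the latter to view $\cT$ as a subsheaf of $\g_\cE\otimes L$. Then $\iota(y)=[y,\phi]$, and the symplectic product of $\iota(y)$ and $v$ is $\pm\langle y,v\rangle$.

\subsection{The trivial bundle}
When $\cE$ is trivial we write $X_\mu$ for $X_\mu(\cE)$.

\begin{proposition}\label{comp}
{\rm i)} If $X_\mu$ is nonempty, then $\mu\le d\rho^\vee$.

{\rm ii)} The $\cN_d(\mu)$ with $X_\mu$ nonempty are the irreducible components of $\cN_d$, and they are distinct.

{\rm iii)} These components satisfy Theorem \ref{main}, {\rm (iii)}.
\end{proposition}

\begin{proof}
i) For a dominant weight $\omega$, the highest weight line defines a line subbundle of degree $\omega(\mu-d\rho^\vee)$ of a trivial bundle. This degree is at most $0$.

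ii) Triviality of a $G$-bundle on $\PP$ is an open condition, so $X_\mu$ is a $G$-torsor over an open substack of $\cM_\mu$. If nonempty, it is irreducible of dimension $(d+2)N$ by Lemma \ref{stack}. The $X_\mu$ partition the generically regular locus, and we conclude by Proposition \ref{dim}.

iii) Let $\phi\in X_\mu$. The Zariski tangent space of $\cN_d$ at $\phi$ is $H^0(\cT')$, where $\cT'\subset\g\otimes L$ is the common kernel of the differentials of the $p_j$ along $\phi$. These differentials are independent at regular elements \cite{Ko2}, so $\cT'$ is the saturation of $\cT$. As $\iota$ is generically surjective, $H^1(\cT)=0$. Thus $h^0(\cT')$ exceeds $(d+2)N$ by the length of $\cT'/\cT$. Consequently $\phi$ is a smooth point if and only if $\iota$ is everywhere surjective, that is, $\mu=0$.

Finally, a component is closed and stable under $G\times\mathrm{GL}_2$. It contains some $\phi$ with $\phi(1,0)$ regular, hence the limit $(a,b)\mapsto\phi(a,0)=a^d\phi(1,0)$, hence all maps $(a,b)\mapsto a^dx$ with $x\in\fr N$.
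\end{proof}

\section{Families with a nontrivial generic bundle}\label{s2}

From now until the end of \S\ref{s52}, we fix a dominant $\mu\in d\rho^\vee+Q^\vee$ and we \emph{suppose that $X_\mu$ is empty}.

\subsection{Preliminaries}
By \cite{Gr}, every $G$-bundle on $\PP$ is induced from $\cO(1)$ by a cocharacter, unique up to the Weyl group. On a dense open substack of $\cM_\mu$ the underlying $G$-bundle is therefore a fixed bundle $\cE$, given by some $\lambda\in Q^\vee\setminus\{0\}$. Let $\g_k$ be the $k$-eigenspace of $\ad\lambda$, so that $\g_\cE=\bigoplus_k\g_k\otimes\cO(k)$. Let $G_0\subset P$ be the connected subgroups with Lie algebras $\g_0\subset\g_{\ge0}$. A graded subspace $\fr v$ of $\g$ defines a subbundle $\fr v_\cE$ of $\g_\cE$. We identify the fibres of $\g_\cE$ and $\g_\cE\otimes L$ with $\g$ by local trivializations of $\cO(1)$. The group $\Aut\cE$ is connected with Lie algebra $H^0(\g_\cE)$, and evaluation at any point maps it onto $P$.

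Set $X=X_\mu(\cE)$. It is an $\Aut\cE$-torsor over a dense open substack of $\cM_\mu$. So it is smooth and irreducible, and
\begin{equation}\label{dimX}
\dim X=dN-r+h^0(\g_\cE)=(d+2)N+h^1(\g_\cE).
\end{equation}
Let $\overline X$ be its closure in $H^0(\g_\cE\otimes L)$. For generic $(\phi,t)\in X\times\PP$, the Borel subalgebra $\fr b_\phi(t)$ lies in a fixed $P$-orbit. \emph{We choose $\lambda$ in its Weyl group orbit so that this orbit is $P\cdot\fr b$.}

\begin{lemma}\label{V}
For $\phi\in X$ there is a subspace $V=V_\phi$ of $\g_1$ such that $\cT_{\ge d+1}=\fr v_\cE\otimes L$, where $\fr v=V\oplus\g_{\ge2}$. If $\phi(t)$ is regular, then its centralizer lies in $\fr v^\perp$, and the fibre of $\cT_{\ge0}$ at $t$ is $[\fr v^\perp,\phi(t)]$.
\end{lemma}

\begin{proof}
Since $\iota$ is generically surjective, $H^1(\g_\cE)\to H^1(\cT)$ is surjective. By \eqref{RR} and \eqref{dimX} it is bijective. By Serre duality, $H^0(\cT(-d-2))=H^0(\g_\cE(-2))$. So the subspace $H^0(\cT(-d-1))$ of
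\[
H^0(\g_\cE(-1))=\g_1\oplus\bigoplus_{k\ge2}\g_k\otimes H^0(\cO(k-1))
\]
contains all the summands with $k\ge2$. Let $V$ be its intersection with $\g_1$. As $H^0(\cT(-d-1))$ generates $\cT_{\ge d+1}(-d-1)$, the first assertion follows. If $\phi(t)$ is regular, then $\fr v\subset[\g,\phi(t)]$, which gives the second. The third holds because $\cT_{\ge0}$ is the symplectic orthogonal of $\cT_{\ge d+1}$.
\end{proof}

We denote by $A$ the orthogonal of $V$ in $\g_{-1}$, so that $\fr v^\perp=A\oplus\g_{\ge0}$. Since $\cT_{\ge0}$ is a subbundle of $\cT$, the lemma shows that
\begin{equation}\label{iotaA}
\iota\bigl(A\otimes\cO(-1)\bigr)\subset\cT_{\ge0}\quad\text{on the whole of }\PP .
\end{equation}

\subsection{Affine rulings}
For $t\ne t'$ we have $H^0(\cT_{\ge1})=H^0(\cT(-t))+H^0(\cT(-t'))$. This gives the following principle, familiar from the theory of rational curves (see \cite[II.3]{Kol}).
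\begin{itemize}
\item[$(*)$] If a rational map on $X$ factors through $\phi\mapsto\phi(t)$ for two values of $t$, then its differential at a generic $\phi$ vanishes on $H^0(\cT_{\ge1})$.
\end{itemize}
Let $C_t\subset\fr N$ be the closure of $\{\phi(t)\mid\phi\in X\}$. It is stable under $P$.

\begin{proposition}\label{ruling}
Let $(\phi,t)$ be generic in $X\times\PP$.

{\rm i)} The tangent space of $C_t$ at $\phi(t)$ is $[\fr v^\perp,\phi(t)]$.

{\rm ii)} We have $\phi+H^0(\fr v_\cE\otimes L)\subset\overline X$. In particular $\phi(t)+\fr v\subset\fr N$ and $C_t+\g_{\ge2}=C_t$.

{\rm iii)} We have $\fr u_\phi(t)\cap\g_{\ge1}\subset\fr v$.
\end{proposition}

\begin{proof}
i) The image of $H^0(\cT)$ in the fibre of $\cT$ at $t$ is the fibre of $\cT_{\ge0}$. Apply generic smoothness and Lemma \ref{V}.

ii) The space $\fr v^\perp$ contains the centralizer of $\phi(t)$, so by (i) it is determined by $\phi(t)$. Thus $(*)$ applies to the rational map $\phi\mapsto V_\phi$, whose differential therefore kills $H^0(\fr v_\cE\otimes L)=H^0(\cT_{\ge d+1})$. On a generic fibre $F$ of this map, $\fr v$ is constant. The elements of $H^0(\fr v_\cE\otimes L)$ are then constant vector fields on $H^0(\g_\cE\otimes L)$ which are tangent to $F$. Hence the closure of $F$ is stable under the corresponding translations.

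iii) The tangent vector $[y,\phi(t)]$ moves $\fr b_\phi(t)$ in the direction $y$, and $\fr b_\phi(t)$ remains in its $P$-orbit. So $\fr v^\perp\subset\g_{\ge0}+\fr b_\phi(t)$. Now take orthogonals.
\end{proof}

\subsection{Contraction by the height}
Fix a generic $(\phi,t)$. Using $\Aut\cE$, we may suppose that $x=\phi(t)$ is the sum of $e$ and of terms of larger height. Let $\fr w$ be the span of the terms of lowest height of the elements of $\fr v$. It is the limit of $\operatorname{Ad}(s^{2\rho^\vee})\fr v$ as $s\to0$.

\begin{proposition}\label{w}
The subspace $\fr w$ is graded by the height and has the following properties.

{\rm a)} $\g_{\ge2}+(\fr u\cap\g_{\ge1})\subset\fr w\subset\g_{\ge1}$.

{\rm b)} $e+\fr w\subset\fr N$.

{\rm c)} Let $\alpha$ be a positive root with support $I$ such that $\alpha(\lambda)\le-2$. If $z\in\fr z_I$ is homogeneous, of height at most that of $\alpha$, then $[z,f_\alpha]\in\fr w$.
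\end{proposition}

\begin{proof}
Since $s^{-2}\operatorname{Ad}(s^{2\rho^\vee})x$ tends to $e$, (a) and (b) follow from Proposition \ref{ruling}.

For (c), note that a $P$-stable smooth open neighbourhood of $x$ in $C_t$ maps equivariantly, hence smoothly, onto $P\cdot\fr b$. So $C_t\cap\fr u$ is smooth at $x$, with tangent space $[\fr v^\perp\cap\fr b,x]$. By (K1), $z$ is the gradient at $e_I$ of a homogeneous invariant $p$, which we view as a $B$-invariant function on $\fr p_I$. For $x'\in C_t\cap\fr u$, the line $x'+\C f_\alpha$ lies in $\fr N\cap\fr p_I$ by Proposition \ref{ruling}, (ii). So $dp_{x'}(f_\alpha)=0$. Differentiate this identity at $x$ along $[y,x]$, for $y\in\fr v^\perp\cap\fr b$. By the invariance of $p$ we get $dp_x([y,f_\alpha])=0$. If $\tilde z\in\fr l_I$ is the gradient of $p$ at $x_I$, this says that
\[
[\tilde z,f_\alpha]\in(\fr v^\perp\cap\fr b)^\perp=\fr v+\fr u .
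\]
Now $\tilde z$ is the sum of $z$ and of terms of larger height, and $[z,f_\alpha]$ has height at most $0$. So $[z,f_\alpha]$ is zero or is the lowest term of an element of $\fr v$.
\end{proof}

\section{Affine spaces of nilpotent elements}\label{s3}

The goal of this section is the following consequence of Proposition \ref{w}.

\begin{proposition}\label{dich}
Either $\alpha(\lambda)\ge-1$ for every positive root $\alpha$, or $\g$ has type $\mathrm G_2$ with $\alpha_1(\lambda)=-1$ and $\alpha_2(\lambda)=1$.
\end{proposition}

\subsection{A test}

\begin{lemma}\label{test}
{\rm i)} Let $v\in\fr w$ be homogeneous of negative height, and let $S$ be the union of the supports of the roots occurring in $v$. Let $D\subset S$ consist of indices $l$ with $\alpha_l(\lambda)\ge1$, and let $K$ be a connected component of $S\setminus D$. Then $v_K$ is orthogonal to $\fr z_K$. In particular, $v_K$ is not a nonzero multiple of $f_{\theta_K}$.

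{\rm ii)} For every connected $K$, we have $f_{\theta_K}\notin\fr w$ and $\theta_K(\lambda)\ge-1$.

{\rm iii)} The space $\fr w$ has no nonzero element of height $0$ or $-1$.
\end{lemma}

\begin{proof}
i) By (a) and (b), $e-e_D+cv$ is nilpotent for all $c\in\C$. It lies in $\fr p_S$, so its Levi component $e_{S\setminus D}+cv$ is nilpotent. This in turn lies in the parabolic subalgebra opposite to $\fr p_{S\setminus D}$, so $e_K+cv_K$ is nilpotent. Differentiating the invariants at $c=0$ and using (K1), we get $v_K\perp\fr z_K$. Finally $e_{\theta_K}\in\fr z_K$.

ii) This follows from (i) and (a).

iii) Height $0$ is excluded by (a). An element of height $-1$ is a combination of the $f_i$ with $\alpha_i(\lambda)\le-1$. By (ii), no two of these indices are adjacent, so (i) applies with $K=\{i\}$.
\end{proof}

Suppose that some positive root $\alpha$ satisfies $\alpha(\lambda)\le-2$. Choose it of minimal height $k$, and let $I$ be its support. By Lemma \ref{test}, (ii), $\alpha\ne\theta_I$; in particular $k\ge2$. By minimality,
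\begin{equation}\label{min}
\delta(\lambda)=-1\quad\text{whenever $\delta$ and $\alpha-\delta$ are positive roots.}
\end{equation}
By (c) and Lemma \ref{test}, (iii),
\begin{equation}\label{coef}
\text{neither $\alpha$ nor any root $\alpha-\alpha_i$ occurs in an element of $\fr z_I$.}
\end{equation}
We now go through the possible types of $I$, numbering its vertices according to that type. A root is written as the list of its coefficients.

\subsection{Classical types}
For $m$ odd, the power $e_I^m$, computed in the defining representation, belongs to $\fr z_I$. Every root of height $m$ occurs in it. Indeed, in types A, B, C, the matrix $e_I$ is a single Jordan block, and in type $\mathrm D_n$ it lies in the subalgebra of type $\mathrm B_{n-1}$ fixed by the diagram automorphism. As $k$ or $k-1$ is odd, this contradicts \eqref{coef}.

\subsection{Type E}\label{typeE}
The root vectors $[\gamma]=e_\gamma$ of height at least $2$ can be normalized so that $\ad e_i$ maps $[\gamma]$ to $[\gamma+\alpha_i]$ whenever $\gamma+\alpha_i$ is a root. This is Lusztig's canonical basis; see \cite{Ge}. Then $\sum c_\gamma[\gamma]$ lies in $\fr z_I$ if and only if $\sum_ic_{\gamma'-\alpha_i}=0$ for every root $\gamma'$. This gives the following elements $z_m$ of height $m$:
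{\small
\begin{align*}
\mathrm E_8:\quad z_7&=[11221000]-[11121100]+[01122100]-[01121110]\\
&\qquad+2[11111110]+[01111111]-3[10111111],\\
z_{11}&=[12232100]-[11232110]+[11222210]+[11222111]-2[11122211]+2[01122221],\\
z_{13}&=[12232210]-[11233210]-2[12232111]+[11232211]-[11222221],\\
z_{17}&=[22343210]-[12343211]+[12243221]-[12233321],\\
z_{19}&=[22343221]-[12343321]+[12244321],\qquad z_{23}=[22454321]-[23354321];\\
\mathrm E_7:\quad z_9&=[1122111]-[1112211]+[0112221];\\
\mathrm E_6:\quad z_5&=[111110]+[011111]-2[101111]-[011210],\qquad z_8=[112211]-[111221].
\end{align*}}%
Projection to Levi subalgebras gives in addition $z_7,z_{11},z_{13}$ for $\mathrm E_7$ and $z_7$ for $\mathrm E_6$. Every root of height $m$ occurs in $z_m$, except for $1122210$ in $z_9$. Since $\alpha$ has full support, \eqref{coef} leaves only $k=10$ in $\mathrm E_6$, $k=15,16$ in $\mathrm E_7$, and $k=9,10,15,16,21,22,25,26,27,28$ in $\mathrm E_8$.

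For these heights, let $m$ be the largest exponent below $k$, and set $v=[z_m,f_\alpha]$. By (c), $v\in\fr w$. It is a combination with nonzero coefficients of the $f_\delta$, where $\delta$ runs through the roots such that $\alpha-\delta$ is a root of height $m$. The two tables below list all remaining $\alpha$ with their roots $\delta$. Each $\delta$ is a sum of distinct simple roots and is denoted by its support.
{\small
\[
\begin{array}{c|l|c|c}
\alpha&\delta&D&K\\\hline
11121111&24,\ 78&&78\\
11221111&134,\ 234,\ 678&&678\\
11122111&245&&245\\
12233211&56&&56\\
12232221&24,\ 67,\ 78&&24\\
11233221&45,\ 78&&45\\
12233221&245,\ 567&6&245\\
22344321&13,\ 56&&13\\
22354321&134,\ 456&3&456
\end{array}
\qquad\qquad
\begin{array}{c|l|c}
\alpha&\delta&S\\\hline
112321&34,\ 45&\mathrm D_3\\
1224321&24,\ 45&\mathrm D_3\\
1234321&234,\ 345&\mathrm D_4\\
12354321&34,\ 45&\mathrm D_3\\
13354321&234,\ 245&\mathrm D_4\\
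23464321&24,\ 34&\mathrm D_3\\
23465321&245,\ 345&\mathrm D_4\\
23465421&2456,\ 3456&\mathrm D_5\\
23465431&24567,\ 34567&\mathrm D_6\\
12243211&245,\ 456&\mathrm A_4\\
11233321&456,\ 567,\ 678&\mathrm A_5
\end{array}
\]}%

In the left table, $v_K$ is a nonzero multiple of $f_{\theta_K}$, against Lemma \ref{test}, (i). The two nonempty sets $D$ are allowed by \eqref{min}. Indeed, applied to $\alpha_5,\alpha_7$ and $\alpha_5+\alpha_6+\alpha_7$, it gives $\alpha_6(\lambda)=1$ in the first case. Applied to $\alpha_1,\alpha_4$ and $\alpha_1+\alpha_3+\alpha_4$, it gives $\alpha_3(\lambda)=1$ in the second.

In the right table we take $K=S$. Then $[\alpha]$ is the highest weight vector of a minuscule $\fr l_K$-module $M$. Let $z'$ be the component of $z_m$ in $M$; it consists of the terms $[\alpha-\delta]$. For $y\in\fr z_K$ we have $\langle y,v\rangle=\langle[y,z'],f_\alpha\rangle$. So Lemma \ref{test}, (i), is contradicted as soon as some $y\in\fr z_K$ maps $z'$ to a nonzero multiple of $[\alpha]$.

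If $K$ has type $\mathrm D_n$, where $\mathrm D_3=\mathrm A_3$, then $M$ is the orthogonal module of dimension $2n$. The element $e_K$ has Jordan blocks of sizes $2n-1$ and $1$ on $M$. The vector $z'$ is the difference of the two middle basis vectors, so it spans the small block and is not isotropic. We take $y=[\alpha]\wedge z'\in\fr{so}(M)$.

In the last two rows, $M$ is $\bigwedge^2\C^5$ and $\bigwedge^3\C^6$ respectively. Let $(u_i)$ be the standard basis, with $e_Ku_{i+1}=u_i$. The formula for $z_{13}$ gives
\[
z'=u_2\wedge u_4-2\,u_1\wedge u_5,\qquad\text{resp.}\qquad
z'=-u_1\wedge u_2\wedge u_6+u_1\wedge u_3\wedge u_5-u_2\wedge u_3\wedge u_4 .
\]
In both cases the matrix $y=e_K^3$ maps $z'$ to $-3[\alpha]$. So type E is impossible.

\subsection{Types $\mathrm F_4$ and $\mathrm G_2$}
In type $\mathrm F_4$, the space $\fr z_I$ contains nonzero elements $z_5$ and $z_7$ of heights $5$ and $7$. The roots of heights $5,6,7,8$ are
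\[
\{1220,1121,0122\},\quad\{1221,1122\},\quad\{1231,1222\},\quad\{1232\}.
\]
The equations $[e,z_m]=0$ link consecutive coefficients in pairs, so all roots of height $m$ occur in $z_m$. By \eqref{coef}, $\alpha$ is $1111$, $1242$ or $1342$.

If $\alpha=1111$, then by \eqref{min} the simple roots take the values $-1,0,0,-1$ on $\lambda$. So $\theta_I(\lambda)=-4$, against Lemma \ref{test}, (ii). If $\alpha=1242$, then $[z_7,f_\alpha]$ is a nonzero multiple of $f_{0011}$, which contradicts the same statement. If $\alpha=1342$, we apply Lemma \ref{test}, (i), to $v=[z_7,f_\alpha]$ with $K=S=\{2,3,4\}$, of type $\mathrm C_3$. The $\fr l_K$-module generated by $e_\alpha$ embeds in $\bigwedge^3\C^6$. It contains $z_7$, which is killed by $e_K$ and lies three steps below the highest weight. So $z_7$ is proportional to the last vector $z'$ of \S\ref{typeE}, and $y=e_K^3\in\fr{sp}_6$ gives a contradiction as before.

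If $I$ has type $\mathrm G_2$, then so has $\g$. As $e\in\fr z_I$, \eqref{coef} excludes $k=2$. If $\alpha=21$, then \eqref{min} gives $\alpha_1(\lambda)=-1$ and $\alpha_2(\lambda)=0$, so $\theta_I(\lambda)=-3$, which is impossible. Hence $\alpha=31$, and \eqref{min} gives $\alpha_1(\lambda)=-1$ and $\alpha_2(\lambda)=1$. This proves Proposition \ref{dich}.\qed

\section{A reduction of positive degree}\label{s4}

In this section we suppose that $\alpha(\lambda)\ge-1$ for every positive root $\alpha$, and we prove:

\begin{proposition}\label{unst}
Under this hypothesis, $\mu\not\le d\rho^\vee$.
\end{proposition}

We shall find a parabolic subalgebra containing $\fr b_\phi(t)$ which becomes independent of $t$ after an automorphism of $\cE$. The convexity arguments are modelled on Kempf's theory of optimal destabilizing cocharacters \cite{Ke}.

\subsection{Projection on the dominant chamber}
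Let $\chi$ be the point of the closed dominant chamber which is nearest to $\lambda$. It is rational, and $\chi-\lambda$ is a nonnegative combination of simple coroots $\alpha_i^\vee$ with $\alpha_i(\chi)=0$. In particular $\langle\chi,\lambda\rangle=\langle\chi,\chi\rangle$. Let $\Theta$ be the set of roots $\theta_K$, for $K$ connected, such that $\theta_K(\chi)=0$ and $\theta_K(\lambda)=-1$.

\begin{lemma}\label{chi}
{\rm i)} We have $\chi\ne0$.

{\rm ii)} The element $\chi-\lambda$ is a nonnegative combination of the coroots $\theta^\vee$, $\theta\in\Theta$.
\end{lemma}

\begin{proof}
i) Otherwise $\lambda\le0$. Among the nonzero $\nu\le0$ such that $\alpha(\nu)\ge-1$ for all positive $\alpha$, choose a maximal one. As $\langle\nu,\nu\rangle>0$, some $i$ in the support of $\nu$ has $\alpha_i(\nu)=-1$. The simple reflection $s_i$ permutes the positive roots other than $\alpha_i$. So $s_i\nu=\nu+\alpha_i^\vee$ has the same properties as $\nu$, a contradiction.

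ii) Start with $\nu=\chi-\lambda$. Choose a connected component $K$ of the support of $\nu$, and subtract from $\nu$ the largest multiple of $\theta_K^\vee$ which leaves its coefficients nonnegative. The support decreases, so by repeating this we reach $0$. When $K$ is chosen, the current $\nu$ satisfies $\theta_K(\nu)>0$, since $\theta_K$ is dominant for $K$. A set $K'$ chosen earlier either contains $K$ or is orthogonal to it, so $\theta_K(\theta_{K'}^\vee)\ge0$. Hence $\theta_K(\chi-\lambda)>0$. As $\theta_K(\chi)=0$, we get $\theta_K(\lambda)=-1$, so $\theta_K\in\Theta$.
\end{proof}

Let $\fr n_-,\fr l,\fr n$ be the sums of the eigenspaces of $\ad\chi$ with negative, zero and positive eigenvalue, and set $\fr q=\fr l\oplus\fr n\supset\fr b$. For generic $(\phi,t)$ we can write $\fr b_\phi(t)=ug\,\fr b$ with $u\in\exp\g_{\ge1}$ and $g\in G_0$. We then say that $g$ is \emph{adapted} to $(\phi,t)$. The adapted elements form a coset of $B_0=B\cap G_0$.

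\begin{lemma}\label{adapt}
Let $g$ be adapted to a generic $(\phi,t)$.

{\rm i)} We have $g^{-1}A\subset\fr u$, and each $\theta\in\Theta$ occurs in some element of $g^{-1}A$.

{\rm ii)} The subalgebra $\pi(\phi):=g\,\fr q$ does not depend on $t$.
\end{lemma}

\begin{proof}
i) The group $\exp\g_{\ge1}$ preserves $\fr v$. So Proposition \ref{ruling}, (iii), gives $g^{-1}V\supset\fr u\cap\g_1$. Proposition \ref{ruling}, (ii), and (K2) give $f_\theta\notin g^{-1}V$. Now take orthogonals.

ii) Let $g'$ be adapted to $(\phi,t')$. By the Bruhat decomposition of $G_0$, we may choose $g$ and $g'$ so that $g'=g\dot w$, where $w$ is in the Weyl group and $w\lambda=\lambda$. By (i), $g^{-1}A\subset\dot w\fr u$, so $w^{-1}\theta$ is positive for all $\theta\in\Theta$. Hence $\theta(w\chi)\ge0$, and Lemma \ref{chi}, (ii), gives
\[
\langle\chi,w\chi\rangle\ge\langle\lambda,w\chi\rangle=\langle\lambda,\chi\rangle=\langle\chi,\chi\rangle .
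\]
Therefore $w\chi=\chi$ and $g'\fr q=g\fr q$.
\end{proof}

\subsection{Proof of Proposition \ref{unst}}
Fix a generic $(\phi,t_0)$. Using $G_0\subset\Aut\cE$, we suppose that $1$ is adapted to it. Then $\pi(\phi)=\fr q$ and $A\subset\fr q$. Let $\fr q(t)$ be the conjugate of $\fr q$ containing $\fr b_\phi(t)$. By Lemma \ref{adapt}, (ii), it lies in $\exp(\g_{\ge1})\,\fr q$ for generic $t$. Since $\g_{\ge2}\subset\fr u$ by hypothesis, we have
\[
\fr q(t)=\exp(\xi(t))\,\fr q
\]
for a unique rational section $\xi$ of $(\g_1\cap\fr n_-)\otimes\cO(1)$.

We claim that $\xi$ has no pole. Granting this, $\exp\xi$ is an automorphism of $\cE$, and it carries the constant parabolic reduction $\fr q$ to the reduction $\fr q(t)$. Comparing the degrees of the line bundles attached to a multiple of the character $\langle\chi,\cdot\rangle$, we get
\[
\langle\chi,\mu-d\rho^\vee\rangle=\langle\chi,\lambda\rangle=\langle\chi,\chi\rangle>0 .
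\]
As $\chi$ is dominant, $\mu\not\le d\rho^\vee$.

Let us prove the claim. The rational map $\pi:X\dashrightarrow G_0\cdot\fr q$ factors through evaluation at any generic $t$. By $(*)$, its differential at $\phi$ factors through the sections of the trivial bundle $\cT_{\ge0}/\cT_{\ge1}$. With \eqref{iotaA}, it thus defines a morphism of vector bundles
\[
A\otimes\cO(-1)\longrightarrow\cT_{\ge0}\longrightarrow\bigl(\g_0/(\g_0\cap\fr q)\bigr)\otimes\cO .
\]
We compute it at a generic $t$. The vector $\iota(a)$ moves $\fr q(t)$ in the direction $a$. The subalgebra $\pi(\phi)$ is the image of $\fr q(t)$ by the retraction $P\cdot\fr q\to G_0\cdot\fr q$, which is invariant under $\exp\g_{\ge1}$. So the image of $a$ is the class of the component in $\g_0$ of $\exp(-\ad\xi(t))\,a$, namely $-[\xi(t),a]$. This expression is therefore regular on $\PP$ modulo $\fr q$.

Suppose that $\xi$ has a pole. Its leading coefficient is a nonzero element of $\g_1\cap\fr n_-$ whose bracket with $A$ lies in $\fr q$. Let $y$ be its nonzero component of lowest eigenvalue $-c<0$ for $\ad\chi$. Then $y$ commutes with the projection $A'$ of $A$ to $\fr l$. Let $H$ be the common centralizer of $\lambda$ and $\chi$ in $G$. As $y$ is an eigenvector for both, it belongs to an $\fr{sl}_2$-triple $(y,h,y')$ with $h\in\operatorname{Lie}H$. The centralizer of $y$, and hence $A'$, lies in the sum $\g_{h\ge0}$ of the eigenspaces of $\ad h$ with nonnegative eigenvalue.

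By the Bruhat decomposition of $H$, there are $b\in B\cap H$ and an $H$-conjugate $h'\in\fr h$ of $h$ such that $b^{-1}\g_{h\ge0}=\g_{h'\ge0}$. The element $b$ is adapted to $(\phi,t_0)$ and commutes with the projection to $\fr l$. So every $\theta\in\Theta$ occurs in $b^{-1}A'$ by Lemma \ref{adapt}, (i), whence $\theta(h')\ge0$. By Lemma \ref{chi}, (ii),
\[
0\le\langle\chi-\lambda,h'\rangle=\langle\chi-\lambda,[y,y']\rangle=-(c+1)\langle y,y'\rangle=-\tfrac12(c+1)\langle h,h\rangle<0 .
\]
This contradiction proves the claim.\qed

\section{The exception in type $\mathrm G_2$}\label{s5}

In this section $\g$ has type $\mathrm G_2$, with $\alpha_1(\lambda)=-1$ and $\alpha_2(\lambda)=1$. Indexing root vectors by the coefficients of the roots, we have
\begin{gather*}
\g_2=\C f_{31},\qquad \g_1=\Span(e_{01},f_{10},f_{21},f_{32}),\\
\g_0=\fr h\oplus\Span(e_{11},f_{11}),\qquad \g_{-1}=\Span(f_{01},e_{10},e_{21},e_{32}).
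\end{gather*}
The $G_0$-modules $\g_{\pm1}$ are spaces of binary cubics, and the bases above are the monomial bases up to scalars. The orbit $G_0\cdot e_{10}$ is a cone of dimension $3$. Moreover $h^0(\g_\cE)=15$ and $h^1(\g_\cE)=1$. Set
\[
V_0=\Span(e_{01},f_{21}),\qquad\fr m=\Span(e_{01},f_{10},f_{21}).
\]
The $G_0$-orbit of the subspace $V_0$ has dimension $2$, and $\ad e_{10}$ maps $\fr m$ isomorphically onto $\Span(e_{11},\alpha_1^\vee,f_{11})$.

\subsection{A normal form}

\begin{lemma}\label{form}
After conjugation by $G_0$, a generic $\phi\in X$ satisfies $V=V_0$ and
\begin{equation}\label{nf}
\phi\equiv\exp(\ad\xi)(a\,e_{10})\pmod{\fr v},
\end{equation}
where $0\ne a\in H^0(\cO(d-1))$ and $\xi$ is a rational section of $\fr m\otimes\cO(1)$.
\end{lemma}

\begin{proof}
Normalize $\phi$ as in Proposition \ref{w}. Then $\fr w$ contains $e_{01}$ and $[e,f_{31}]\in\C^*f_{21}$. By Lemma \ref{test}, (ii), it contains neither $f_{10}$ nor $f_{32}$. So $V=\Span(e_{01},f_{21}+cf_{10})$ for some $c$, and we make $c=0$ by an element of $\exp(\C e_{11})$. Then $A=\Span(e_{10},e_{32})$.

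Let $t$ be generic, and write $\fr b_\phi(t)=ug\,\fr b$ with $u\in\exp\g_{\ge1}$ and $g\in G_0$. By Proposition \ref{ruling}, (iii), $ge_{01}\in V_0$. The only cubes in $V_0$ are the multiples of $e_{01}$, so $g\in B$. Thus $\phi(t)=ux$ with $x\in\fr u$ regular. By Lemma \ref{V}, $x\in\fr v^\perp$, so
\[
x\in ae_{10}+be_{32}+\Span(e_{11},e_{01}),\qquad a\ne0 .
\]
The line $x+\C f_{31}$ lies in $\fr N$. Contracting it with $\lambda$, we see that $ae_{10}+f_{31}+be_{32}$ is nilpotent. The weights of $e_{10}$ and $f_{31}$ form a basis of the root system whose lowest root is the weight of $e_{32}$. The three coefficients can be rescaled independently by the torus and the homotheties, so (K2) forces $b=0$.

Hence $x\in\exp(\C e_{01})(ae_{10})+\fr v$, and $\phi(t)\in\exp(\g_{\ge1})(ae_{10})+\fr v$. Since $[f_{32},e_{10}]=0$ and $[\g_2,e_{10}]\subset\fr v$, we may replace $\exp\g_{\ge1}$ by $\exp\fr m$. Finally, $ae_{10}$ and $a[\xi,e_{10}]$ are the components of $\phi$ in $\g_{-1}$ and $\g_0$. So $a$ is regular and $\xi$ is rational.
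\end{proof}

Suppose for a moment that $d=1$, and let $\phi$ be any section of $\g_\cE\otimes L$ of the form \eqref{nf} with $\fr v=V_0\oplus\g_2$. Then $a$ is constant, so $\xi$ is regular. Using $\exp(-\xi)$, then $\exp H^0(\g_2\otimes\cO(2))$ and the torus, we conjugate $\phi$ to
\begin{equation}\label{model}
e_{10}+q\,e_{01}+q'f_{31},\qquad q\in H^0(\cO(2)),\quad q'\in H^0(\cO(3)).
\end{equation}
The subgroup $\mathrm{SL}_2$ attached to the root $32$ fixes $e_{10}$ and acts on $\Span(e_{01},f_{31})$ by its standard representation. So if $q$ and $q'$ have no common zero, every value of \eqref{model} is conjugate to $e$. Thus, for $d=1$,
\begin{equation}\label{type0}
\text{the generic element of $\phi+H^0(\fr v_\cE\otimes L)$ is nilpotent of type $0$.}
\end{equation}

\subsection{Determination of $d$ and $\mu$}\label{s52}

\begin{proposition}\label{g2}
We have $d=1$ and $\mu=0$.
\end{proposition}

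\begin{proof}
Let $\phi$ be as in Lemma \ref{form}, let $\phi_0=a[\xi,e_{10}]$ be its component in $\g_0$, and let $t$ be a zero of $a$. We show that $\phi_0(t)=0$. For all elements of $X$, the component in $\g_{-1}\otimes H^0(\cO(d-1))$ is a decomposable tensor. So for a tangent vector at $\phi$, this component has the form $\dot a\,e_{10}+a\,w$, and its value at $t$ lies in $\C e_{10}$. By \eqref{iotaA}, and because $\cT_{\ge0}$ is globally generated, $[e_{10},\phi(t)]$ is the value at $t$ of a tangent vector. Hence $[e_{10},\phi_0(t)]\in\C e_{10}$. As $\phi_0(t)\in\Span(e_{11},\alpha_1^\vee,f_{11})$, it follows that $\phi_0(t)\in\C\alpha_1^\vee$. But $\phi(t)$ is a nilpotent element of $\g_{\ge0}$, so $\phi_0(t)=0$.

Let $n$ be the number of distinct zeros of $a$. By \eqref{nf}, $\phi$ is determined modulo $H^0(\fr v_\cE\otimes L)$ by $V$, $a$ and $\phi_0$. These depend on at most $2$, $n+1$ and $3(d+1-n)$ parameters, and $h^0(\fr v_\cE\otimes L)=3d+7$. So $\dim X\le6d+13-2n$. By \eqref{dimX}, $\dim X=6d+13$. Hence $n=0$, that is, $d=1$. Then $\mu=0$ by \eqref{type0} and Proposition \ref{ruling}, (ii).
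\end{proof}

\subsection{The exception occurs}
We now drop the hypothesis made in Section \ref{s2}.

\begin{proposition}\label{g2c}
If $\g$ has type $\mathrm G_2$ and $d=1$, then $X_0$ is empty.
\end{proposition}

\begin{proof}
Let $\cE$ be the bundle given by the above $\lambda$. The sections of the form \eqref{nf} with $a=1$ and $V=V_0$ form an irreducible variety of dimension $6+10$. Their $G_0$-conjugates form a set of dimension at least $19$, because $G_0\cdot e_{10}$ has dimension $3$. By \eqref{type0}, $\dim X_0(\cE)\ge19$. So the locus of $\cM_0$ where the underlying bundle is $\cE$ has dimension at least $19-15=4=\dim\cM_0$. By Lemma \ref{stack} this locus is dense. The open locus where the bundle is trivial is therefore empty.
\end{proof}

\section{Conclusion and applications}\label{s6}

\subsection{Proof of Theorem \ref{main}}
By Propositions \ref{dim} and \ref{comp}, it remains to show that $X_\mu$ is nonempty if and only if $\mu\in\Lambda_d$. The condition is necessary by Proposition \ref{comp}, (i), and Proposition \ref{g2c}. Conversely, let $\mu\le d\rho^\vee$ be dominant and suppose that $X_\mu$ is empty. Proposition \ref{unst} excludes the first alternative of Proposition \ref{dich}. So $\g$ has type $\mathrm G_2$, and Proposition \ref{g2} gives $d=1$ and $\mu=0$. Thus $\mu\notin\Lambda_d$.\qed

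\subsection{Proof of Corollary \ref{cor}}
i) For $\fr{sl}_n$, add $(n-1)/2$ to each coordinate of $\mu$. This identifies $\Lambda_1$ with the set of weakly decreasing sequences of $n$ integers which have sum $\binom n2$ and are dominated by $(n-1,\dots,1,0)$. By Landau's theorem \cite{La}, these are the score sequences of tournaments.

ii) The ordered bases of such subspaces are the points of $X_0$ for $d=1$. By Theorem \ref{main}, they exist if and only if $\rho^\vee\in Q^\vee$ and $\g$ is not of type $\mathrm G_2$. They then form an irreducible variety of dimension $3N$, on which $\mathrm{GL}_2$ acts freely. The list is read from the tables of \cite{Bo}.\qed

\subsection{The Mishchenko--Fomenko fibre}
The set of $y\in\g$ with $(e,y)\in\cN_1$ is the zero fibre of the Mishchenko--Fomenko system with shift $e$; see \cite{Mo}. Components of such fibres are studied recursively in \cite{CR}. By \cite[\S6.2]{CM}, taking the fibre over $e$ is a bijection from the components of $\cN_1$ onto those of this zero fibre. So Theorem \ref{main} also gives:

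\begin{corollary}
The irreducible components of the zero fibre of the Mishchenko--Fomenko system with regular nilpotent shift are in bijection with $\Lambda_1$.
\end{corollary}

\end{document}
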